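# Interference Decoding by Sampling from a List

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof of the Bandemer–El Gamal inner bound for deterministic interference channels with three user pairs is given. Each receiver lists the message triples that reproduce its observation and picks one at random. Two elementary expectation bounds, one on the wrong entries of the list and one on its total size, yield all inequalities of the inner bound at once. No typical sets, packing lemmas, or decompositions into multiple access regions are used. The same two bounds give a strong converse for the random code ensemble and extend to noisy observations.

## I. Introduction

A receiver that knows the codebooks of its interferers can exploit them without recovering the interfering messages. Bandemer and El Gamal [1] quantified this gain for the three-user-pair deterministic interference channel (3-DIC). This channel has finite alphabets, inputs $X_1,X_2,X_3$, and outputs

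$$
\begin{gathered}
Y_k=f_k(X_{kk},S_k),\qquad X_{lk}=g_{lk}(X_l),\\
S_1=h_1(X_{21},X_{31}),\quad S_2=h_2(X_{12},X_{32}),\quad S_3=h_3(X_{13},X_{23}),
\end{gathered}
$$

where each $f_k$ and $h_k$ is injective in each argument separately. The messages $M_1,M_2,M_3$ are independent and uniform, and receiver $k$ wants $M_k$. A triple of nonnegative rates is achievable if there are codes of these rates whose average probability of error vanishes as the block length grows.

The difficulty in their inner bound lies in its minimum terms, which express that the number of distinct interference sequences saturates as the interfering rates grow. We know of three proofs, all based on joint typicality.

- The original proof [1] counts distinct interference sequences in each saturation regime. It develops two extensions of the packing lemma for this purpose.
- Bandemer, El Gamal, and Kim [2] treat general networks. They apply the standard packing lemma to each set of senders that a receiver might decode, which gives a union of multiple access regions. A separate argument converts this union to the form with minima.
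- Saeedi Bidokhti and Prabhakaran [3] analyze a receiver that combines four joint unique decoders.

In this paper, the receiver chooses uniformly among the message triples that are consistent with its output. It errs with probability equal to the *fraction* of list entries whose intended message is wrong. The key observation is that saturation can be handled entirely in the denominator of this fraction. For the numerator we use a plain first moment, in which repeated interference sequences are counted as often as they occur. For the denominator we use one inequality, valid for every set of senders and at all rates, which says only that a pmf sums to one. Each argument of each minimum is an instance of that inequality.

The ingredients have precedents. Decoding by sampling from the posterior, together with the first-moment computation, is the one-shot method of Yassaee, Aref, and Gohari [4]. Lomnitz and Feder [5] derived the point-to-point coding theorem from Markov's inequality. Our bound on the denominator is a conditional form of the change of measure behind the Verdú–Han converse [6] and the planting trick (see, e.g., [7]). The set function $\psi$ below is, up to sign, the one that Motahari and Khandani [8] minimize to find a maximum decodable set. Our contribution is to use the converse-type bound inside the achievability proof, where it replaces both the counting in [1] and the conversion in [2].

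Section II states the results. Section III and the Appendix contain the complete proof of the inner bound. Sections IV and V prove two by-products, and Section VI concludes.

## II. Summary of main results

Logarithms are to base 2. For $A\subseteq\{1,2,3\}$, we write $A^c$ for its complement, $X_A=(X_k:k\in A)$, and $R_A=\sum_{k\in A}R_k$.

### Interference-decoding inner bound

Let $(Q,X_1,X_2,X_3)\sim p(q)p(x_1|q)p(x_2|q)p(x_3|q)$, where $Q$ has an arbitrary finite alphabet $\mathcal Q$. Denote by $\mathscr R_1$ the set of rate triples that satisfy

$$R_1<H(X_{11}|Q),\tag{1}$$

$$R_1+\min\{R_2,H(X_{21}|Q)\}<H(Y_1|X_{31},Q),\tag{2}$$

$$R_1+\min\{R_3,H(X_{31}|Q)\}<H(Y_1|X_{21},Q),\tag{3}$$

$$R_1+\min\{R_2+R_3,\ R_2+H(X_{31}|Q),\ H(X_{21}|Q)+R_3,\ H(S_1|Q)\}<H(Y_1|Q).\tag{4}$$

Cyclic shifts of the user indices give $\mathscr R_2$ and $\mathscr R_3$.

**Theorem 1 (Bandemer and El Gamal [1, Theorem 1]).** *For every such pmf, every rate triple in $\mathscr R_1\cap\mathscr R_2\cap\mathscr R_3$ is achievable for the 3-DIC.*

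We prove this in Section III.

*Remark 1.* The statement in [1] takes the union over pmfs with $|\mathcal Q|\le13$, so it is covered by Theorem 1. The restriction also loses nothing. Given a rate triple in the region, replace each minimum by an argument that attains it. The twelve inequalities then say that twelve functions of $Q$ have positive mean. By Carathéodory's theorem in $\mathbb R^{12}$, some pmf on at most 13 values of $Q$ gives the same twelve means.

### Strong converse for the ensemble

It was shown in [2] that no decoder enlarges the region for independently generated random codebooks. Our proof gives this in a strong form.

**Theorem 2.** *Suppose that one of (1)–(4) holds with $>$ in place of $<$. Then the probability of error at receiver 1, averaged over the random codebooks of Section III, tends to one under every decoding rule.*

We prove this in Section IV.

### Noisy observations

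Suppose that receiver $k$ sees only the output $Z_k$, discrete or continuous, of a memoryless channel with input $Y_k$. Define $\mathscr R_1'$ by replacing the right-hand sides of (1)–(4), in order, with

$$
\begin{gathered}
I(X_1;Z_1|S_1,Q),\qquad I(X_1,X_{21};Z_1|X_{31},Q),\\
I(X_1,X_{31};Z_1|X_{21},Q),\qquad I(X_1,S_1;Z_1|Q),
\end{gathered}\tag{5}
$$

and define $\mathscr R_2'$ and $\mathscr R_3'$ cyclically.

**Theorem 3 ([1, Theorem 4]).** *Every rate triple in $\mathscr R_1'\cap\mathscr R_2'\cap\mathscr R_3'$ is achievable for the 3-DIC with noisy observations.*

We prove this in Section V.

## III. Proof of interference-decoding inner bound

The proof rests on one lemma, whose two parts are each proved by a single conditioning in the Appendix.

**Lemma 1 (List lemma).** *Fix a pmf $p(u)p(v_1|u)p(v_2|u)p(v_3|u)$ on finite sets and a function $\phi(v_1,v_2,v_3)$. Draw $U\sim p(u)$. Given $U$, independently draw $V_k(m_k)\sim p(v_k|U)$ for $k\in\{1,2,3\}$ and $m_k\in\{1,\dots,N_k\}$. For each index triple $m$, put $W(m)=\phi(V_1(m_1),V_2(m_2),V_3(m_3))$.*

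*Let $M$ be a uniform index triple, independent of these draws, and write $V_k=V_k(M_k)$ and $W=W(M)$. With $N_A=\prod_{k\in A}N_k$, define*

$$
\begin{aligned}
\mathcal L&=\{m: W(m)=W\},\\
\mathcal L_A&=\{m\in\mathcal L: m_k\ne M_k\text{ exactly for }k\in A\},\\
G_A&=N_A\,p(W|V_{A^c},U).
\end{aligned}
$$

*Then for all $A,B\subseteq\{1,2,3\}$,*

$$
\mathrm E\left[\frac{|\mathcal L_A|}{G_A}\right]\le1
\qquad\text{and}\qquad
\mathrm E\left[\frac{G_B}{|\mathcal L|}\right]\le1 .
$$

Both ratios are well defined, since $M\in\mathcal L$ and $G_A>0$ almost surely.

*Remark 2.* One can read $G_A$ as the number of list entries to be expected from varying the indices in $A$. The lemma says that $\mathcal L_A$ is seldom much larger than its own estimate, and that the whole list is seldom much smaller than *any* of the estimates.

To prove Theorem 1, fix the pmf and the rates, and let $N_k=\lceil2^{nR_k}\rceil$.

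*Codebook generation.* Draw $Q^n$ i.i.d. from $p(q)$. Given $Q^n$, draw all codewords $X_k^n(m_k)\sim\prod_{i=1}^n p(x_{ki}|Q_i)$, $m_k\in\{1,\dots,N_k\}$, independently.

*Encoding.* The input of sender $k$ is $X_k^n=X_k^n(M_k)$.

*Decoding.* Receiver 1 forms the list $\mathcal L$ of all message triples whose codewords produce $Y_1^n$. It draws $\hat M$ uniformly from $\mathcal L$ and outputs $\hat M_1$. Receivers 2 and 3 do the same with their own observations and coordinates.

*Analysis of the probability of error.* Let $\mathcal E_A$ be the event that $\hat M$ differs from $M$ exactly in the coordinates in $A$. Apply Lemma 1 with $U=Q^n$, $V_k=X_k^n$, and $W=Y_1^n$. The tuples $(Q_i,X_{1i},X_{2i},X_{3i},Y_{1i})$, indexed by time $i$, are i.i.d. By the weak law of large numbers,

$$
\frac1n\log G_A\ \longrightarrow\ \psi(A):=R_A-H(Y_1|X_{A^c},Q)\quad\text{in probability.}
$$

For any $A$ and $B$, we have $\mathrm P(\mathcal E_A)=\mathrm E[\,|\mathcal L_A|/|\mathcal L|\,]$ and

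$$
\frac{|\mathcal L_A|}{|\mathcal L|}=\frac{|\mathcal L_A|}{G_A}\cdot\frac{G_A}{G_B}\cdot\frac{G_B}{|\mathcal L|}.
$$

By the lemma and Markov's inequality, each outer factor exceeds $n$ with probability at most $1/n$. The product never exceeds one, so

$$
\mathrm P(\mathcal E_A)\le\frac3n+\mathrm P\{G_A/G_B>n^{-3}\}.
$$

Since $\frac1n\log(G_A/G_B)\to\psi(A)-\psi(B)$ in probability, we conclude that

$$
\mathrm P(\mathcal E_A)\to0\quad\text{whenever }\psi(A)<\psi(B)\text{ for some }B.\tag{6}
$$

It remains to write out $\psi$. The inputs are independent given $Q$, the output $Y_1$ depends on $X_l$ only through $X_{l1}$, and $f_1$ and $h_1$ are injective in each argument. This gives the following values.

| $T$ | $\psi(T)$ | $\psi(T\cup\{1\})$ |
|---|---|---|
| $\emptyset$ | $0$ | $R_1-H(X_{11}\mid Q)$ |
| $\{2\}$ | $R_2-H(X_{21}\mid Q)$ | $R_1+R_2-H(Y_1\mid X_{31},Q)$ |
| $\{3\}$ | $R_3-H(X_{31}\mid Q)$ | $R_1+R_3-H(Y_1\mid X_{21},Q)$ |
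| $\{2,3\}$ | $R_2+R_3-H(S_1\mid Q)$ | $R_1+R_2+R_3-H(Y_1\mid Q)$ |

For these four sets $T$, in order, the left-hand sides of (1)–(4) equal $R_1+\min_{B\subseteq T}\{R_T-\psi(B)\}$, and the right-hand sides equal $R_1+R_T-\psi(T\cup\{1\})$. Thus (1)–(4) say exactly that

$$
\psi(T\cup\{1\})<\max_{B\subseteq T}\psi(B)\qquad\text{for all }T\subseteq\{2,3\}.\tag{7}
$$

By (6) and (7), every rate triple in $\mathscr R_1$ has

$$
\mathrm P\{\hat M_1\ne M_1\}=\sum_{A\ni1}\mathrm P(\mathcal E_A)\to0 .
$$

The same argument applies to receivers 2 and 3 with the same codebooks. For rates in $\mathscr R_1\cap\mathscr R_2\cap\mathscr R_3$, the sum of the three error probabilities therefore vanishes on average, and hence along some sequence of codebooks. Replacing each randomized decoder by the maximum a posteriori rule for its own message gives deterministic decoders with no larger error probabilities. ∎

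## IV. Proof of Theorem 2

The function $\psi$ is supermodular. Indeed,

$$
\psi(A)=R_A+\sum_{k\notin A}H(X_k|Q)-H(Y_1,X_{A^c}|Q),
$$

where the first two terms are modular in $A$ and the joint entropy is submodular.

By the computation leading to (7), the hypothesis gives a set $T\subseteq\{2,3\}$ with $\psi(T\cup\{1\})>\psi(B)$ for all $B\subseteq T$. Hence, for every $A\subseteq\{2,3\}$,

$$
\psi(A\cup T\cup\{1\})-\psi(A)\ \ge\ \psi(T\cup\{1\})-\psi(A\cap T)\ >\ 0 .
$$

Statement (6) holds at all rates, so $\mathrm P\{\hat M_1=M_1\}=\sum_{A\not\ni1}\mathrm P(\mathcal E_A)\to0$.

We pass to other decoders by a standard comparison (cf. [9]). Given the codebooks and $Y_1^n$, the triples $M$ and $\hat M$ are independent and uniform on $\mathcal L$. Let $\pi$ be the common conditional pmf of their first coordinates. Any decoder is correct with probability at most

$$
\mathrm E\Big[\max_{m_1}\pi(m_1)\Big]\le\Big(\mathrm E\sum_{m_1}\pi(m_1)^2\Big)^{1/2}=\mathrm P\{\hat M_1=M_1\}^{1/2},
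$$

which tends to zero. ∎

## V. Proof of Theorem 3

We replace counts by likelihoods. Take densities of $Z_1$ with respect to the finite measure $\sum_{y_1}\mathrm P\{Z_1\in\cdot\,|\,Y_1=y_1\}$. These densities are at most one, so the log-likelihoods below have finite means.

Give the triple $m$ the weight $p(z_1^n|X_1^n(m_1),X_2^n(m_2),X_3^n(m_3))$, and let $\Lambda(z_1^n)$ be the total weight. Receiver 1 draws $\hat M$ in proportion to the weights at $z_1^n=Z_1^n$. Put $\Lambda=\Lambda(Z_1^n)$, and let $\Lambda_A$ be the part contributed by the triples that differ from $M$ exactly in $A$. Then $\mathrm P(\mathcal E_A)=\mathrm E[\Lambda_A/\Lambda]$.

With $G_A=N_A\,p(Z_1^n|X_{A^c}^n,Q^n)$, both bounds of Lemma 1 persist:

- Given $M$, $Q^n$, the transmitted codewords, and $Z_1^n$, each of the at most $N_A$ terms of $\Lambda_A$ has mean $G_A/N_A$. Hence $\mathrm E[\Lambda_A/G_A]\le1$.
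- Given $Q^n$, the codebooks, and $M_{B^c}$, the density of $Z_1^n$ is at most $\Lambda(z_1^n)/N_B$. The conditional mean of $G_B/\Lambda$ is therefore at most the integral of $p(z_1^n|X_{B^c}^n,Q^n)$, which is one.

By the law of large numbers, $\frac1n\log(G_A/G_B)\to\psi'(A)-\psi'(B)$ in probability, where

$$
\psi'(A)=R_A-I(X_A;Z_1|X_{A^c},Q).
$$

So (6) holds with $\psi'$ in place of $\psi$.

For the four sets $A=T\cup\{1\}$, the mutual informations in $\psi'(A)$ equal those in (5), because the inputs are independent given $Q$ and $(X_2,X_3)$ affects $Z_1$ only through $S_1=h_1(X_{21},X_{31})$. Membership in $\mathscr R_1'$ thus means that $\psi'(T\cup\{1\})<\max_{B\subseteq T}\psi(B)$ for all $T\subseteq\{2,3\}$. By data processing, $\psi(B)\le\psi'(B)$. Hence (7) holds for $\psi'$, and the proof ends as in Section III. ∎

## VI. Final remarks

The interference-decoding inner bound reduces to statement (6): with probability tending to one, the set of messages that a random list entry gets wrong maximizes $\psi$. Inequalities (1)–(4) rule out the four sets that contain the intended message. Neither the decoder nor the analysis has to determine which interferers are decodable or how many distinct interference sequences occur.

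The structure of the 3-DIC was used only to evaluate $\psi$. Lemma 1 and (6) hold, with the same proofs, for any deterministic channel with finitely many senders.

## Appendix

### Proof of Lemma 1

For the first bound, condition on $(M,U,V_1,V_2,V_3)$, which fixes $W$ and $G_A$. Let $m$ differ from $M$ exactly in $A$. Then $V_k(m_k)=V_k$ for $k\notin A$, while the $V_k(m_k)$ with $k\in A$ are still independent draws from $p(v_k|U)$. So $m\in\mathcal L$ with conditional probability $p(W|V_{A^c},U)$. There are at most $N_A$ such triples, and thus the conditional mean of $|\mathcal L_A|$ is at most $G_A$.

For the second bound, condition instead on $U$, all the $V_k(m_k)$, and $M_{B^c}$. This fixes $V_{B^c}$ and the numbers $\ell(w)=|\{m:W(m)=w\}|$, and we have $|\mathcal L|=\ell(W)$. Now $M$ is uniform over $N_B$ triples, of which at most $\ell(w)$ produce $w$. The conditional mean of $G_B/|\mathcal L|$ is therefore at most

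$$
\sum_{w:\,\ell(w)>0}\frac{\ell(w)}{N_B}\cdot\frac{N_B\,p(w|V_{B^c},U)}{\ell(w)}\ \le\ \sum_w p(w|V_{B^c},U)=1 .\qquad∎
$$
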